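\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the non universality of outlier eigenvector fluctuations for block diagonal deformations of Wigner matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M_N=W_N/\sqrt N+A_N$, where $W_N$ is a complex Wigner matrix and $A_N$ is block diagonal, with a simple spike that creates an outlier. Capitaine and Donati-Martin determined the fluctuations of the overlap between the eigenvector of the outlier and that of the spike, and found that they depend on the law of the entries. We give a short proof of their theorem under the same hypotheses. One Cauchy integral with a polynomial weight turns the rescaled overlap into a linear function of a corner of $W_N$ plus a single scalar quadratic form, so that no limit theorem for processes is needed. The only random matrix result taken for granted is the existence of the isolated outlier.

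\medskip
\noindent{\it Key words:} Deformed Wigner matrices; Outlier eigenvectors; Non universality; Quadratic forms.

\medskip
\noindent Mathematics Subject Classification 2020: 60B20, 60F05, 15A18.
\end{abstract}

\section{Introduction}
The following notation is used throughout.
\begin{itemize}
\item $\Tr$ is the trace, $\tr$ is the trace divided by the dimension, and $\|\cdot\|$ is the operator norm. Scalars are identified with multiples of the identity.
\item A Hermitian matrix $K$ has eigenvalues $\lambda_1(K)\ge\lambda_2(K)\ge\cdots$ and empirical spectral measure $\mu_K$.
\item For a probability measure $\nu$ on $\R$, we write $g_\nu(z)=\int (z-x)^{-1}d\nu(x)$.
\item $d_{LP}$ is the L\'evy--Prohorov distance between the laws of two random variables.
\end{itemize}

\subsection{Wigner matrices}
The noise satisfies the following assumption.

\medskip
\noindent{\bf (W)} $W_N$ is Hermitian of size $N$, and the variables $W_{jj}$, $\sqrt2\,\Re W_{jk}$, $\sqrt2\,\Im W_{jk}$ ($j<k$) are independent with common law $\mu$. This law is centered, has variance $\sigma^2>0$, and satisfies a Poincar\'e inequality: $\Var_\mu(f)\le C_{PI}\int|f'|^2d\mu$ for all $C^1$ functions with $f,f'\in L^2(\mu)$.

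\medskip
\noindent All moments $m_k$ of $\mu$ are then finite, and products of copies of $\mu$ satisfy the Poincar\'e inequality with the same constant \cite{L}. The spectral measure of $W_N/\sqrt N$ tends to the semicircular law on $[-2\sigma,2\sigma]$ \cite{Wi} and its norm tends to $2\sigma$ \cite{BY}. Thus the noise alone has no outliers.

\subsection{Deformed Wigner matrices}
Let
$$M_N=\frac{W_N}{\sqrt N}+A_N,$$
where $A_N$ is as follows.

\medskip
\noindent{\bf (A)} $A_N$ is deterministic and Hermitian, and $\mu_{A_N}$ converges weakly to a compactly supported probability measure $\nu$. A fixed number of eigenvalues of $A_N$, the spikes, are independent of $N$ and lie outside $\supp\nu$. The largest distance from the other eigenvalues to $\supp\nu$ tends to zero.

\medskip
\noindent The limit of $\mu_{M_N}$ was found by Pastur \cite{Pa}. The outliers are governed by the function
$$H(w)=w+\sigma^2g_\nu(w),$$
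as Capitaine, Donati-Martin, F\'eral and F\'evrier showed.

\begin{proposition}[{\cite[Theorem 8.1]{CDFF}}]\label{outlier}
Assume {\bf (W)} and {\bf (A)}. Let $\theta=\lambda_{i_0}(A_N)$ be a spike of multiplicity one such that
\begin{equation}\label{super}
\tau:=H'(\theta)=1-\sigma^2\int\frac{d\nu(x)}{(\theta-x)^2}>0 .
\end{equation}
Then $\lambda_{i_0}(M_N)\to H(\theta)$ in probability. Moreover, there is $\delta_0>0$ such that, with probability tending to one, $|\lambda_k(M_N)-H(\theta)|>\delta_0$ for all $k\ne i_0$.
\end{proposition}

This first order statement is what defines the outlier, and it is the starting point of \cite{CD} too. In \cite{CDFF} the law $\mu$ is symmetric; the Appendix recalls how the general case follows from \cite{BC}.

Let $u_{i_0}$ and $v_{i_0}$ be unit eigenvectors of $A_N$ and $M_N$ for $\theta$ and $\lambda_{i_0}(M_N)$ respectively. Capitaine \cite{C} proved that $|\langle u_{i_0},v_{i_0}\rangle|^2\to\tau$, and Noiry \cite{No} recovered this limit by viewing the overlap as an atom of a spectral measure. For deformations of finite rank, the fluctuations of the outlier itself depend on $\mu$ when $u_{i_0}$ is localized \cite{CDF,CDF2,KY}. Capitaine and Donati-Martin \cite{CD} established the same phenomenon for the overlap, allowing deformations of full rank. Gaussian fluctuations of overlaps in a different regime, with finite rank and diverging spikes, are obtained in \cite{BCH}.

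\subsection{Main results}
We work in the setting of \cite{CD}.

\medskip
\noindent{\bf (A')} {\it $A_N={\rm diag}(A_p,A_{N-p})$ satisfies {\bf (A)}, where $p$ and the $p\times p$ block $A_p$ are fixed. The spike $\theta=\lambda_{i_0}(A_N)$ is a simple eigenvalue of $A_N$, is an eigenvalue of $A_p$, and satisfies \eqref{super}.}

\medskip
\noindent Thus $u_{i_0}=(u,0)$, where $u\in\C^p$ is a fixed unit vector with $A_pu=\theta u$. Put $n=N-p$ and $A=A_{N-p}$, and split $W_N$ accordingly:
$$W_N=\begin{pmatrix}W_p&Y^*\\ Y&W_{N-p}\end{pmatrix}.$$
Define
\begin{gather*}
\tau_N=1-\sigma^2\tr(\theta-A)^{-2},\qquad c=H''(\theta)=\sigma^2g_\nu''(\theta),\\
A_{\theta,\nu,N}=\frac1n\sum_{j=1}^n\Big(c\,[(\theta-A)^{-1}]_{jj}-\tau\,[(\theta-A)^{-2}]_{jj}\Big)^2,\\
B_{\theta,\nu}=-\frac16g_\nu'''(\theta)-\frac{\sigma^2}{2}\,g_\nu''(\theta)^2\,\frac{1+2\sigma^2g_\nu'(\theta)}{1+\sigma^2g_\nu'(\theta)} .
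\end{gather*}
Let $Z(a)$ denote a centered Gaussian Hermitian $p\times p$ matrix, independent of $W_p$, whose entries on and above the diagonal are independent and satisfy, for $j<k$,
$$\E Z_{jj}^2=\sigma^4B_{\theta,\nu}+\tfrac12(m_4-3\sigma^4)\,a,\qquad \E Z_{jk}^2=0,\qquad \E|Z_{jk}|^2=\sigma^4B_{\theta,\nu}.$$
The next two statements are Theorems 6 and 7 and Corollary 1 of \cite{CD}. There, $u^*Ku$ is written $(P^*KP)_{11}$, with $P$ a unitary matrix whose first column is $u$.

\begin{theorem}\label{main}
Assume {\bf (W)} and {\bf (A')}, and let $\Psi_N=u^*\big(cW_p+Z(A_{\theta,\nu,N})\big)u$. Then
$$d_{LP}\Big(\sqrt N\big(|\langle u_{i_0},v_{i_0}\rangle|^2-\tau_N\big),\ \Psi_N\Big)\longrightarrow0 .$$
\end{theorem}

\begin{theorem}\label{diag}
If in addition $A_{N-p}$ is diagonal, then $\sqrt N(|\langle u_{i_0},v_{i_0}\rangle|^2-\tau_N)$ converges in law to $u^*(cW_p+Z(A_{\theta,\nu}))u$, where
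$$A_{\theta,\nu}=-\tfrac16g_\nu'''(\theta)\big(1+\sigma^2g_\nu'(\theta)\big)^2-2\sigma^4g_\nu''(\theta)^2g_\nu'(\theta)-\sigma^2g_\nu''(\theta)^2 .$$
For $p=1$, the limit is $cW_{11}$ plus an independent centered Gaussian variable of variance $\sigma^4B_{\theta,\nu}+\frac12(m_4-3\sigma^4)A_{\theta,\nu}$.
\end{theorem}

The proof in \cite{CD} studies a corner of the resolvent as a random analytic process. It proves a central limit theorem for matrix valued processes of quadratic forms, using martingales and a bound on triangular truncation. It then establishes tightness for this corner and for its Gaussian approximation, and carries the approximation through the Helffer--Sj\"ostrand formula by the method of \cite{NY}. The resolvent estimates are imported from \cite{BC}.

We keep from \cite{CD} the use of Schur's formula, but we integrate before taking any limit in law. The integral runs over a fixed circle around $\theta$, with a polynomial weight that vanishes where the circle meets the real axis. The weight absorbs the negative powers of $|\Im w|$ in all error terms, so a crude resolvent estimate is enough. It equals $1$ up to second order at $\theta$, so it changes the overlap by an amount of order $1/N$ only. What remains is one scalar quadratic form.

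The individual tools have earlier sources. Weighted contour integrals of a resolvent go back to Lorch's proof of the spectral theorem \cite{Lo}. Second order expansions on a contour around the spike are used, together with local laws, for covariance matrices in \cite{BKYY,BDWW}. Lemma \ref{clt} is a version of the theorem of Baik and Silverstein in the appendix of \cite{CDF}, which we prove by the Stein--Tikhomirov method \cite{Ti}. Lemma \ref{res} is a weak form of the approximate subordination of \cite{CDFF,BC}. Its proof uses the integration by parts of \cite{KKP} and a case distinction in the manner of \cite{HT}.

Section \ref{prelim} sets up the weighted integral and proves these two lemmas. Section \ref{proofs} proves the theorems.

\medskip
From now on $N$ is large. The constants $C$, and those implied by $O(\cdot)$, depend neither on $N$ nor on the spectral parameter $w$. We write $\xi_N=O_\PP(a_N)$ if $\xi_N/a_N$ is tight, and $\xi_N=o_\PP(1)$ if $\xi_N\to0$ in probability.

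\section{Preliminaries}\label{prelim}

\subsection{Basic identities near the spike}
Put
$$R(w)=(w-A)^{-1},\qquad H_N(w)=w+\sigma^2\tr R(w),$$
so that $\tau_N=H_N'(\theta)$. For $w,w'$ outside the spectrum of $A$,
\begin{equation}\label{diff}
H_N(w)-H_N(w')=(w-w')\big(1-\sigma^2\tr R(w)R(w')\big).
\end{equation}
The choice $w'=\bar w$ gives
\begin{equation}\label{imag}
\Im H_N(w)=\Im w\,\big(1-\sigma^2\tr R(w)R(w)^*\big).
\end{equation}
By {\bf (A')}, the spectrum of $A$ stays at a positive distance from $\theta$. Near $\theta$, therefore, $R$ is uniformly bounded and Lipschitz, and $H_N\to H$ uniformly, with all derivatives. By \eqref{super} we can fix $r,\kappa\in(0,1)$ such that the disc $\D=\{|w-\theta|\le r\}$ lies inside this neighborhood, $|H(\theta\pm r)-H(\theta)|<\delta_0$, and
\begin{equation}\label{contr}
\|R(w)\|\le C,\qquad \sigma^2\tr R(w)R(w)^*\le\kappa^2\qquad(w\in\D).
\end{equation}
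By the Cauchy--Schwarz inequality, for $w,w'\in\D$,
\begin{equation}\label{lower}
|H_N(w)-H_N(w')|\ge(1-\kappa^2)|w-w'|,\qquad |\Im H_N(w)|\ge(1-\kappa^2)|\Im w| .
\end{equation}
So $H_N$ is injective on $\D$, its derivative does not vanish there, and its real values on $\D$ form the interval $[H_N(\theta-r),H_N(\theta+r)]$.

Let $\Omega_N$ be the event that this interval contains $\lambda_{i_0}(M_N)$ in its interior and contains no $\lambda_k(M_N)$ with $k\neq i_0$. By Proposition \ref{outlier}, $\PP(\Omega_N)\to1$. On $\Omega_N$, define $s\in(-r,r)$ by
$$\lambda_{i_0}(M_N)=H_N(\theta+s).$$

\subsection{A weighted Cauchy integral}
Let $\Gamma$ be the positively oriented circle $\partial\D$ with its two real points removed. For $w\in\Gamma$ we always write $\eta=|\Im w|\in(0,1)$. Define
$$\chi(w)=\Big(1-\frac{(w-\theta)^2}{r^2}\Big)^{15},\qquad
\cL(f)=\frac1{2\pi i}\int_\Gamma\frac{\chi(w)H_N'(w)}{(w-\theta)^2}\,f(w)\,dw .$$
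Since $|1-e^{2it}|=2|\sin t|$, we have $|\chi(w)|=(2\eta/r)^{15}$ on $\Gamma$. Hence
\begin{equation}\label{Lbound}
\|\cL(f)\|\le C\sup_{w\in\Gamma}\eta^{15}\|f(w)\| .
\end{equation}
For random $f$, the same bound holds for the norms of $L^1(\PP)$ and $L^2(\PP)$. Since $\chi(\theta)=1$ and $\chi'(\theta)=0$, Cauchy's formula gives
\begin{equation}\label{Lhol}
\cL(f)=(H_N'f)'(\theta)\qquad\text{if $f$ is holomorphic near $\D$.}
\end{equation}
Finally, if $f(\bar w)=f(w)^*$, then $\cL(f)$ is Hermitian, by the symmetry of $\Gamma$.

\subsection{Central limit theorem for one quadratic form}
Let $e\in\C^p$ be a fixed unit vector and $y=Ye$. The coordinates of $y$ are i.i.d.\ with all moments finite, and
$$\E y_j=\E y_j^2=0,\qquad \E|y_j|^2=\sigma^2,\qquad
\beta_e:=\E|y_j|^4-2\sigma^4=\tfrac12(m_4-3\sigma^4)\sum_{k=1}^p|e_k|^4 .$$
For an $n\times n$ matrix $K$, set
$$Q_e(K)=N^{-1/2}\big(y^*Ky-\sigma^2\Tr K\big).$$
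If $K$ is deterministic, then $Q_e(K)$ is centered, and expanding the square gives
\begin{equation}\label{varQ}
\E|Q_e(K)|^2=\Sigma_e(K):=\frac1N\Big(\sigma^4\Tr KK^*+\beta_e\sum_j|K_{jj}|^2\Big)\le C\|K\|^2 .
\end{equation}

\begin{lemma}\label{clt}
Fix $a>0$. For every deterministic Hermitian $K$ with $\|K\|\le a$ and every real $t$,
$$\Big|\E e^{itQ_e(K)}-e^{-t^2\Sigma_e(K)/2}\Big|\le C_a\,\frac{t^2+|t|^3}{\sqrt N}.$$
\end{lemma}

\begin{proof}
Write $Q=Q_e(K)$ and $\Sigma=\Sigma_e(K)$. Let $K^\circ$ be $K$ with its diagonal set to zero, so that $\|K^\circ\|\le2a$, and let $\zeta=K^\circ y$. Put
$$q_j=N^{-1/2}\big(K_{jj}(|y_j|^2-\sigma^2)+\bar y_j\zeta_j\big),\qquad d_j=q_j+N^{-1/2}y_j\bar\zeta_j .$$
Then $Q=\sum_jq_j$, the $d_j$ are real, and neither $\zeta_j$ nor $Q-d_j$ involves $y_j$. The rows of $K$ have Euclidean norm at most $a$, so $\E|\zeta_j|^4\le C$. Thus $q_j$ and $d_j$ are $O(N^{-1/2})$ in $L^3$.

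Let $\E_j$ denote integration in $y_j$ alone, and $V_j=\E_j(q_jd_j)$. Since $\E_jq_j=0$, Taylor's formula for $e^{itd_j}$ and H\"older's inequality give
\begin{equation}\label{stein}
\E\big[q_je^{itQ}\big]=it\,\E\big[V_je^{it(Q-d_j)}\big]+O(t^2N^{-3/2})=it\,\E\big[V_je^{itQ}\big]+O(t^2N^{-3/2}).
\end{equation}
With $\gamma=\E(|y_1|^2y_1)$, we have
$$NV_j=(\beta_e+\sigma^4)K_{jj}^2+K_{jj}(2\bar\gamma\zeta_j+\gamma\bar\zeta_j)+\sigma^2|\zeta_j|^2 .$$
Hence $\sum_jV_j$ has mean $\Sigma$. Its variance is $O(1/N)$: indeed $\sum_jK_{jj}\zeta_j$ is a linear form in $y$ whose coefficient vector has norm at most $2a^2\sqrt n$, and $\sum_j|\zeta_j|^2=y^*(K^\circ)^2y$ has variance $O(N)$ by \eqref{varQ}. Summing \eqref{stein} over $j$, we find that $\varphi(t)=\E e^{itQ}$ satisfies
$$\varphi'(t)=-t\Sigma\,\varphi(t)+O\big((|t|+t^2)N^{-1/2}\big).$$
Integrating the derivative of $e^{t^2\Sigma/2}\varphi(t)$ from $0$ to $t$ gives the claim, because $\Sigma\ge0$.
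\end{proof}

\subsection{An estimate on deformed Wigner matrices}
Let $X=W_{N-p}/\sqrt N$ and, for $w\in\Gamma$,
$$G(w)=\big(H_N(w)-A-X\big)^{-1}.$$
This matrix is independent of $(W_p,Y)$, and $\|G(w)\|\le C/\eta$ by \eqref{lower}.

\begin{lemma}\label{res}
For every $w\in\Gamma$ and every deterministic $n\times n$ matrix $K$,
$$\big\|\Tr\big((G(w)-R(w))K\big)\big\|_{L^2}\le C\|K\|\,\eta^{-7}.$$
\end{lemma}

\begin{proof}
Assume $\|K\|\le1$, and write $z=H_N(w)$ and $G=G(w)$. In terms of the matrix units $E_{jk}$, let $(F_\alpha)$ be the orthonormal basis
$$E_{jj},\qquad (E_{jk}+E_{kj})/\sqrt2,\qquad i(E_{jk}-E_{kj})/\sqrt2\qquad(j<k).$$
Then $X=N^{-1/2}\sum_\alpha x_\alpha F_\alpha$ with independent $x_\alpha$ of law $\mu$. Also $\partial G/\partial x_\alpha=N^{-1/2}GF_\alpha G$ and $\sum_\alpha F_\alpha GF_\alpha=\Tr G$.

\smallskip
\noindent{\it Step 1: the variance.} By the Poincar\'e inequality,
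\begin{equation}\label{poinc}
\Var\Tr(GK)\le\frac CN\,\E\sum_\alpha|\Tr(F_\alpha GKG)|^2\le C\,\E\|GKG\|^2\le C\eta^{-4}.
\end{equation}

\noindent{\it Step 2: the mean.} For $x$ of law $\mu$, Taylor expansion of $f$, $f'$ and $f''$ at $0$ gives
$$\E[xf(x)]=\sigma^2\,\E f'(x)+\tfrac12m_3\,\E f''(x)+O(\|f'''\|_\infty).$$
Apply this in the variable $x_\alpha$ to $f=N^{-1/2}\Tr(F_\alpha GK)$. Its derivative of order $l$ is $l!\,N^{-(l+1)/2}\Tr((F_\alpha G)^{l+1}K)$. As $F_\alpha$ has rank at most two, $\|f'''\|_\infty\le CN^{-2}\eta^{-4}$. Summing over $\alpha$, we get
\begin{equation}\label{ibp}
\E\Tr(XGK)=\frac{\sigma^2}N\E\big[\Tr G\,\Tr(GK)\big]+\frac{m_3}{N^{3/2}}\E\sum_\alpha\Tr\big((F_\alpha G)^3K\big)+O(\eta^{-4}).
\end{equation}
Suppose that $F_\alpha$ belongs to the pair $j<k$. Then $\Tr((F_\alpha G)^3K)$ is a combination of the eight products $G_{a'b}G_{b'l}(GK)_{l'a}$, where $a,b,l\in\{j,k\}$ and the prime exchanges $j$ and $k$. The equalities $a'=b$, $b'=l$, $l'=a$ are incompatible, so each product has an off-diagonal factor. Therefore
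$$\big|\Tr\big((F_\alpha G)^3K\big)\big|\le C\eta^{-2}\big(|G_{jk}|+|G_{kj}|+|(GK)_{jk}|+|(GK)_{kj}|\big),$$
and this bound is also true when $j=k$. Every $n\times n$ matrix $J$ satisfies $\sum_{j,k}|J_{jk}|\le n^{3/2}\|J\|$, so the $m_3$ term in \eqref{ibp} is $O(\eta^{-3})$.

By \eqref{poinc} and $N-n=p$, the first term on the right of \eqref{ibp} equals $\sigma^2\,\E\tr G\;\E\Tr(GK)+O(\eta^{-4})$. Put $\omega=z-\sigma^2\E\tr G$. Since $XG=(z-A)G-1$, equation \eqref{ibp} becomes
$$\Tr\big(((\omega-A)\E G-1)K\big)=O(\eta^{-4}).$$
Now $\Im\omega/\Im z\ge1$, so $\|R(\omega)\|\le C/\eta$. Replacing $K$ by $KR(\omega)$ yields, by homogeneity,
\begin{equation}\label{sub}
\Tr\big((\E G-R(\omega))K\big)=O(\eta^{-5}).
\end{equation}

\noindent{\it Step 3: from $\omega$ to $w$.} Taking $K=1$ in \eqref{sub} gives
$$\varepsilon:=H_N(\omega)-z=\sigma^2\tr\big(R(\omega)-\E G\big)=O(N^{-1}\eta^{-5}).$$
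If $|\varepsilon|>|\Im z|$, then $N\le C\eta^{-6}$, and the lemma follows from the trivial bound $CN/\eta$.

Otherwise $\Im H_N(\omega)/\Im\omega\ge0$, so $\sigma^2\tr R(\omega)R(\omega)^*\le1$ by \eqref{imag}. With \eqref{contr} and the Cauchy--Schwarz inequality, this gives $|\sigma^2\tr R(\omega)R(w)|\le\kappa$. Then \eqref{diff} shows that $|\omega-w|\le|\varepsilon|/(1-\kappa)$, whence
$$\|R(\omega)-R(w)\|\le|\omega-w|\,\|R(\omega)\|\,\|R(w)\|\le CN^{-1}\eta^{-6}.$$
Together with \eqref{poinc} and \eqref{sub}, this proves the lemma.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{diag}}\label{proofs}
Set
$$T=\cL(G).$$
This Hermitian matrix depends on $W_{N-p}$ only. By \eqref{Lbound}, $\|T\|\le C$ for every realization.

\subsection{Representation by a single quadratic form}

\begin{proposition}\label{rep}
We have
$$\sqrt N\big(|\langle u_{i_0},v_{i_0}\rangle|^2-\tau_N\big)=H_N''(\theta)\,u^*W_pu+Q_u(T)+O_\PP(N^{-1/2}).$$
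\end{proposition}

\begin{proof}
For $w\in\Gamma$, let $S(w)$ be the upper left $p\times p$ block of $(H_N(w)-M_N)^{-1}$, so that $\|S(w)\|\le C/\eta$. Schur's formula reads
$$S(w)=\big(w-A_p-\Delta(w)\big)^{-1},\qquad \Delta(w)=\frac{W_p}{\sqrt N}+\frac{Y^*G(w)Y}N-\sigma^2\tr R(w).$$
For a fixed unit vector $e\in\C^p$,
\begin{equation}\label{Delta}
e^*\Delta e=\frac{e^*W_pe+Q_e(G)}{\sqrt N}+\frac{\sigma^2}N\big(\Tr(G-R)-p\tr R\big).
\end{equation}
The last term is $O(N^{-1}\eta^{-7})$ in $L^2$ by Lemma \ref{res}. By \eqref{varQ}, applied conditionally on $G$, the variable $Q_e(G)$ is $O(\eta^{-1})$ in $L^2$. Polarization then gives $\E\|\Delta\|^2\le CN^{-1}\eta^{-14}$.

Since $A_pu=\theta u$, we have $(w-\theta)Su=u+S\Delta u$ and $(w-\theta)u^*S=u^*+u^*\Delta S$. Hence
$$f(w):=(w-\theta)^2\,u^*S(w)u=(w-\theta)+u^*\Delta u+u^*\Delta S\Delta u .$$
Inserting \eqref{Delta}, we obtain
\begin{equation}\label{exp}
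f(w)=(w-\theta)+\frac{u^*W_pu+Q_u(G(w))}{\sqrt N}+\mathcal E(w),\qquad \E|\mathcal E(w)|\le CN^{-1}\eta^{-15}.
\end{equation}
By \eqref{Lhol}, $\cL$ sends $1$, $w-\theta$ and $(w-\theta)^2$ to $H_N''(\theta)$, $\tau_N$ and $0$. As $Q_u$ is linear, \eqref{exp} and \eqref{Lbound} give
\begin{align}
\cL(f)&=\tau_N+\frac{H_N''(\theta)\,u^*W_pu+Q_u(T)}{\sqrt N}+O_\PP(N^{-1}),\label{L0}\\
\cL\big((w-\theta)f\big)&=O_\PP(N^{-1/2}).\label{L1}
\end{align}

We now compute the same two integrals by residues. If $(v_k)$ is an orthonormal eigenbasis of $M_N$, then
$$H_N'(w)\,u^*S(w)u=\sum_{k=1}^N|\langle u_{i_0},v_k\rangle|^2\,\frac{H_N'(w)}{H_N(w)-\lambda_k(M_N)} .$$
On $\Omega_N$, only the term $k=i_0$ can have a pole in $\D$. This pole is simple, lies at $\theta+s$, and has residue $|\langle u_{i_0},v_{i_0}\rangle|^2$. So, on $\Omega_N$,
$$\cL(f)=\chi(\theta+s)\,|\langle u_{i_0},v_{i_0}\rangle|^2,\qquad \cL\big((w-\theta)f\big)=s\,\cL(f).$$
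By \eqref{L0} and \eqref{varQ}, $\cL(f)\to\tau>0$ in probability. Hence \eqref{L1} gives $s=O_\PP(N^{-1/2})$, and so $\chi(\theta+s)=1+O_\PP(N^{-1})$. The proposition now follows from \eqref{L0}.
\end{proof}

\subsection{Computation of the variance}

\begin{lemma}\label{variance}
We have $\frac1n\sum_jT_{jj}^2=A_{\theta,\nu,N}+o_\PP(1)$ and $\tr T^2=B_{\theta,\nu}+o_\PP(1)$.
\end{lemma}

\begin{proof}
By \eqref{Lhol}, $\cL(R)=H_N''(\theta)R(\theta)-\tau_NR(\theta)^2$. Lemma \ref{res} and \eqref{Lbound} give $\E|\Tr((T-\cL(R))K)|^2\le C$ for all deterministic $K$ with $\|K\|\le1$. Averaging over the $2^n$ diagonal matrices $K$ with diagonal entries $\pm1$, we get
$$\E\sum_j\big(T_{jj}-\cL(R)_{jj}\big)^2\le C .$$
All these entries are bounded, $H_N''(\theta)\to c$ and $\tau_N\to\tau$. The first claim follows.

For the second, let $h(w,w')=(H(w)-H(w'))/(w-w')$. This function is holomorphic near $\D\times\D$, and it has no zero in $\D\times\D$ by \eqref{lower}. For distinct $w,w'\in\Gamma$, the resolvent identity and Lemma \ref{res} give
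$$\sigma^2\tr G(w)G(w')=-\sigma^2\,\frac{\tr G(w)-\tr G(w')}{H_N(w)-H_N(w')}\longrightarrow\frac1{h(w,w')}-1\qquad\text{in }L^1(\PP).$$
Applying $\cL$ in both variables to the left side produces $\sigma^2\tr T^2$. The integrand is uniformly bounded, thanks to the factor $\chi(w)\chi(w')$. By dominated convergence and Cauchy's formula,
$$\sigma^2\tr T^2\longrightarrow\partial_w\partial_{w'}\Big[H'(w)H'(w')\Big(\frac1{h(w,w')}-1\Big)\Big]_{w=w'=\theta}\qquad\text{in }L^1(\PP).$$
At $(\theta,\theta)$ we have $h=\tau$, $\partial_wh=\partial_{w'}h=c/2$ and $\partial_w\partial_{w'}h=H'''(\theta)/6$. The limit is therefore
$$c^2\Big(\frac1\tau-1\Big)-\frac{c^2}\tau+\Big(\frac{c^2}{2\tau}-\frac{H'''(\theta)}6\Big)
=-\frac{H'''(\theta)}6-\frac{c^2}2\,\frac{2\tau-1}\tau=\sigma^2B_{\theta,\nu}.$$
\end{proof}

\subsection{Fluctuations of the eigenvector}

\begin{proof}[Proof of Theorem \ref{main}]
The centered Gaussian variable $u^*Z(A_{\theta,\nu,N})u$ has variance
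$$\Sigma_N:=\sum_{j,k}|u_j|^2|u_k|^2\,\E|Z_{jk}|^2=\sigma^4B_{\theta,\nu}+\beta_uA_{\theta,\nu,N},$$
where the $u_j$ are the coordinates of $u$. By Lemma \ref{variance}, $\Sigma_u(T)=\Sigma_N+o_\PP(1)$. The matrices $W_p$, $Y$ and $T$ are independent, and $\|T\|\le C$. Lemma \ref{clt}, applied conditionally on $T$, shows that for each real $t$,
$$\E e^{it(c\,u^*W_pu+Q_u(T))}=\E e^{itc\,u^*W_pu}\;\E e^{-t^2\Sigma_u(T)/2}+o(1)=\E e^{it\Psi_N}+o(1).$$
The sequence $(\Sigma_N)$ is bounded, so every subsequence has a further subsequence along which it converges. Along the latter, $\Psi_N$ converges in law. By L\'evy's continuity theorem and Proposition \ref{rep}, $\sqrt N(|\langle u_{i_0},v_{i_0}\rangle|^2-\tau_N)$ has the same limit in law. Hence their L\'evy--Prohorov distance tends to zero along the whole sequence.
\end{proof}

\subsection{Proof of Theorem \ref{diag}}
If $A$ is diagonal, then
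$$A_{\theta,\nu,N}=\int\Big(\frac c{\theta-x}-\frac\tau{(\theta-x)^2}\Big)^2d\mu_A(x)\longrightarrow-c^2g_\nu'(\theta)-c\tau g_\nu''(\theta)-\frac{\tau^2}6g_\nu'''(\theta).$$
With $c=\sigma^2g_\nu''(\theta)$ and $\tau=1+\sigma^2g_\nu'(\theta)$, the limit is $A_{\theta,\nu}$. Theorem \ref{diag} thus follows from Theorem \ref{main}. \qed

\section{Appendix: the outlier without the symmetry assumption}
It is noted in \cite{CD} that Proposition \ref{outlier} needs neither the symmetry of $\mu$ nor any condition on the connected components of $\supp\nu$. For ease of checking, we recall the exact separation argument of \cite{BS,CDFF} in this generality. Let $\pi_{t,N}$ be the free convolution of $\mu_{A_N}$ with the semicircular law of variance $t^2\sigma^2$. Two published facts are used.
\begin{itemize}
\item[(i)] If a real number $x$ is not an eigenvalue of $A_N$ and $1+t^2\sigma^2g'_{\mu_{A_N}}(x)>0$, then $x+t^2\sigma^2g_{\mu_{A_N}}(x)\notin\supp\pi_{t,N}$ (\cite{Bi}, \cite[Proposition 2.2]{CDFF}).
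\item[(ii)] Fix $t$. If a compact interval stays at a distance bounded below from $\supp\pi_{t,N}$ for large $N$, then with probability tending to one it contains no eigenvalue of $A_N+tW_N/\sqrt N$ (\cite[Theorem 1.1]{BC}).
\end{itemize}

Take any sufficiently small $r>0$, and put $x_0=\theta\pm r$ and $z_t=x_0+t^2\sigma^2g_\nu(x_0)$. On a fixed interval around $x_0$, the maps in (i) have derivative bounded below by a positive constant, uniformly for $t\in[0,1]$ and large $N$. Their values at $x_0$ tend to $z_t$. So there is $\epsilon>0$ such that $[z_t-2\epsilon,z_t+2\epsilon]$ avoids $\supp\pi_{t,N}$ for all these $t$ and $N$.

By (ii), for each fixed $t$, the matrix $A_N+tW_N/\sqrt N-z_t$ has no eigenvalue in $[-\epsilon,\epsilon]$ with probability tending to one. On the event $\|W_N\|\le3\sigma\sqrt N$, whose probability tends to one \cite{BY}, its eigenvalues are $C$-Lipschitz in $t$. Using a finite grid of values of $t$, we see that with probability tending to one none of them vanishes on $[0,1]$. The number of positive eigenvalues is then the same at $t=0$ and $t=1$. That is, $M_N$ has exactly $i_0-1$ eigenvalues above $H(\theta+r)$ and exactly $i_0$ above $H(\theta-r)$. Since $r$ can be taken arbitrarily small, Proposition \ref{outlier} follows.

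\end{document}
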